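\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbK}{\mathbb{K}}
\newcommand{\QESL}{\mathbf{QEJ}_{\mathbf{1}}}
\DeclareMathOperator{\opc}{c}
\DeclareMathOperator{\stab}{stab}
\DeclareMathOperator{\rep}{rep}
\setlist[enumerate]{label=(\arabic*),font=\normalfont}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{Group Testing and\\ Regular Languages of Logarithmic Circuit Complexity}
\author{Claude}
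\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to constant factors, the number of unbounded fan-in gates
needed to compute any regular language. On each residue class of input lengths
modulo the stability index, this number is $\Theta(1)$, $\Theta(\log n)$ or
$\Theta(n)$. The logarithmic bound is attained in a constant depth that does not
depend on the language. G\"oller and Manuel characterized the constant case. They
then showed that every regular language of sublinear circuit complexity has
circuits of size $O(\log n\log\log n)$, as well as constant-depth circuits of size
$O(\log^2 n)$. We replace both bounds by the optimal $O(\log n)$.

Our main tool is a result on non-adaptive group testing: a bounded number of
labeled items hidden among $n$ positions can be sorted with $O(\log n)$ tests
and $O(\log n)$ further gates, in constant depth. Its proof uses a code on a
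high-dimensional expander.
\end{abstract}

\tableofcontents

\section{Introduction}

How many AND and OR gates of unbounded fan-in does it take to decide whether a word
of length $n$ belongs to a fixed regular language $L$? This number, written
$\opc(L)(n)$, is the circuit complexity of $L$; see~\cite{Koucky} for a survey.
Simulating an automaton shows that it is at most linear. One would like to know which
smaller orders of growth occur, and for which languages.

G\"oller and Manuel~\cite{GMa} characterized the regular languages with
$\opc(L)\in O(1)$ and proved that $\opc(L)\in o(\log n)$ implies $\opc(L)\in O(1)$.
In~\cite{GMb} they found a second gap. If $\opc(L)\in o(n)$, then $L$ has
\begin{itemize}
\item circuits of size $O(\log n\log\log n)$ and depth $O((\log\log n)^2)$, and
\item circuits of size $O(\log^2 n)$ and constant depth.
\end{itemize}
This divides the regular languages into three classes, but it does not determine the
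order of growth in the middle one. In this paper we show that this order is
$\log n$, and that it is achieved in constant depth.

A typical member of the middle class is $c^*ac^*bc^*ac^*$, where membership depends on
the order of a few rare letters. A letter that occurs once is located by
$\lceil\log n\rceil$ OR gates, one for each bit of its position. If the letter occurs several
times, these gates return the bits of all its positions superimposed. The difficulty
is to tell which bits belong together while spending only a constant number of gates per bit.

\subsection{Our contribution}

\paragraph{Exact Trichotomy}
(Theorem~\ref{T trichotomy}) Let $L$ be a regular language whose syntactic morphism has stability
index $s$, and let $0\leq r<s$. As $n$ ranges over the lengths congruent to $r$ modulo $s$,
\[
\opc(L)(n)\in\Theta(1),\qquad \opc(L)(n)\in\Theta(\log n)\qquad\text{or}\qquad
\opc(L)(n)\in\Theta(n),
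\]
and explicit conditions on $L$ and $r$ tell which case holds.
The lower bounds apply to all large $n$ in the residue class, whereas those in the
theorems of~\cite{GMa,GMb} are stated for infinitely many $n$.

\paragraph{$O(\log n)$-Characterization Theorem}
(Theorem~\ref{T log main}) There is an absolute constant $d$ such that the following are
equivalent for every regular language $L$:
\begin{enumerate}
\item $L$ has circuits of size $O(\log n)$ and depth at most $d$.
\item $\opc(L)\in O(\log n)$.
\item $\opc(L)\in o(n)$.
\item $L$ has the exchange property (Definition~\ref{D exchange}) at every residue.
\end{enumerate}
The new part is that (3) implies (2), and even (1).

\paragraph{Sorting with Group Tests}
(Theorem~\ref{T sorting}) Let $Z$ be an unknown set of boundedly many labeled positions
among $n$. A test reveals whether $Z$ meets a set fixed in advance. We show that
the left-to-right sequence of the labels in $Z$ can be computed from $O(\log n)$ tests
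by a constant-depth circuit with $O(\log n)$ gates.

The proof has two steps. First we recover a bounded set of $b$-bit strings from $O(b)$
tests in constant depth and size $O(b^6)$ (Proposition~\ref{P decoding}).
We encode the strings on the facets of a high-dimensional expander, and the tests show
the set of local views at each vertex. At \emph{every} vertex, the overlap with most
neighbors still distinguishes all these views, so views can be matched along walks of
logarithmic length. Second, we apply this decoder only to lines of length
$O((\log n)^{1/13})$ in a tensor code. Comparing two positions requires only their first
differing bit, and we find it by decoding few lines in a constant number of rounds.
In contrast to~\cite{GMb}, the positions themselves are never computed.

\subsection{Related work}

\paragraph{Circuit Size of Regular Languages}
The logarithmic lower bound is due to~\cite{GMa}. The linear lower bound and the
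structure of the sublinear class are due to~\cite{GMb}. Our exchange property is a
form of the identities of their pseudovariety $\mathbf X$, and our signatures are
a variant of their congruence $\simeq_k$. We include short proofs of these facts
(\S\,\ref{S lower} and \S\,\ref{S signatures}) because we need them for one residue class
at a time. The division of letters into rare and frequent ones is a standard technique;
see, e.g.,~\cite{AP}. For counting up to a fixed threshold with $O(\log n)$ gates we
refer to~\cite{Friedman,HWWY}.

\paragraph{Group Testing and List Recovery}
Cover-free families~\cite{KS} identify a bounded set among $n$ items with $O(\log n)$ tests.
Indyk, Ngo and Rudra~\cite{INR} achieve this with decoding time polynomial in $\log n$.
The codes in \S\,\ref{S code} are Tanner codes~\cite{Tanner}. Propagating a choice from a local
list through an expander is an idea from list recovery~\cite{GI,HW}, as is
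decoding a tensor code axis by axis~\cite{HRW}. High-dimensional expanders were used to
match local lists by Dinur, Harsha, Kaufman, Livni Navon and Ta-Shma~\cite{DHKLT}.
Dikstein, Hopkins, Impagliazzo and Pitassi~\cite{DHIP} base local list decoding on routing
in them. We adapt these ideas to obtain a decoder that is exact,
deterministic and of constant depth, with a linear number of tests.

\paragraph{Multiselection}
Holmgren and Rothblum~\cite{HR} read many addressed bits from a table using a
fan-in two circuit of linear size. We need constant depth, which a short direct argument
provides when the fan-in is unbounded (Lemma~\ref{L multiselection}).

\subsection{Organization of this paper}

Notation and the results we cite are collected in \S\,\ref{S prelim}.
The sorting theorem is proved in \S\,\ref{S sorting}, which makes no reference to languages.
In \S\,\ref{S log} we derive the classification, and \S\,\ref{S conclusion} lists what
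remains open.

\section{Preliminaries}\label{S prelim}

We write $[i,j]=\{i,\dots,j\}$ and $[n]=[0,n-1]$. Congruence modulo $s$ is denoted by
$\equiv_s$, and logarithms are binary. Relations are composed from left to right:
$R\circ R'$ consists of all $(x,z)$ such that $(x,y)\in R$ and $(y,z)\in R'$ for some $y$.

\subsection{Words and Semigroups}

A word of length $n$ over a finite alphabet $\Sigma$ is written $w=w_0\dots w_{n-1}$,
and $w[i\leftarrow a]$ is the result of writing the letter $a$ at position $i$.
Let $L\subseteq\Sigma^+$ be regular. For $u,v\in\Sigma^+$ we put $u\sim_L v$ if
$xuy\in L\Leftrightarrow xvy\in L$ for all $x,y\in\Sigma^*$. The quotient map
$\eta_L:\Sigma^+\to S(L)$ onto the finite semigroup $S(L)=\Sigma^+/{\sim_L}$ is the
\emph{syntactic morphism}. Its \emph{stability index} is the least $s\geq1$ with
$\eta_L(\Sigma^s)=\eta_L(\Sigma^{2s})$. The \emph{stable semigroup}
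$\stab(\eta_L)=\eta_L(\Sigma^s)$ equals $\eta_L(\Sigma^{js})$ for every $j\geq1$.
Replacing the longest prefix of a word whose length is a multiple of $s$ therefore gives the following.

\begin{fact}\label{F padding}
If $|u|\geq s$, $\ell\geq s$ and $\ell\equiv_s|u|$, then $u\sim_L u'$ for some $u'\in\Sigma^\ell$.
\end{fact}

We write $\eta_L\in\QESL$ if
\begin{align}
epxqf=epxxqf\qquad\text{and}\qquad epxyqf=epyxqf\label{E EJ1}
\end{align}
for all $p,q,x,y\in\stab(\eta_L)$ and all idempotents $e,f\in\stab(\eta_L)$.

\subsection{Circuit Complexity}

We use the nonuniform model of~\cite{GMa,GMb}. An \emph{$n$-circuit} has an input gate
$(i,\Gamma)$ for every $i\in[n]$ and $\Gamma\subseteq\Sigma$, which is true on $w\in\Sigma^n$ if
$w_i\in\Gamma$. All other gates are AND and OR gates of unbounded fan-in, and their number is the
\emph{size}. One of them is the output. The \emph{depth} is the length of a longest path.
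The least size of an $n$-circuit accepting $L\cap\Sigma^n$ is $\opc(L)(n)$.
For regular $L$ we have $\opc(L)\in O(n)$.
Given an infinite set $R\subseteq\N$, we say that $f\in\Theta(g)$ \emph{on $R$} if there are
$c_1,c_2>0$ with $c_1g(n)\leq f(n)\leq c_2g(n)$ for all but finitely many $n\in R$.

\begin{theorem}[G\"oller--Manuel~\cite{GMa}]\label{T const}
A regular language $L$ satisfies $\opc(L)\in O(1)$ if, and only if, $\eta_L\in\QESL$.
\end{theorem}

Our auxiliary circuits have Boolean inputs and may have several outputs, constants and
negations. The input gates of an $n$-circuit include the constants and are closed under negation.
So by De Morgan's laws, negations can be removed at the end at the cost of doubling the size.

A family of circuits is \emph{shallow} if its depth is bounded by an absolute constant,
one that depends on no parameter at all. In contrast, the constants in size bounds may
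depend on the language $L$ and on the parameters $k$ and $\Lambda$ of \S\,\ref{S sorting}.
We use two standard constructions; for the first see also~\cite{Dancik}.

\begin{fact}\label{F basic}
\leavevmode
\begin{enumerate}
\item Every function $f:\{0,1\}^b\to\{0,1\}$ has a shallow circuit of size $O(2^{b/2})$.
\item Given $B$ keys from an ordered set of size $O(1)$, a shallow circuit of size $O(B)$
finds the first index with a maximal key, as a vector with a single one.
Any Boolean function of this index costs one more gate. If each key comes with $b$ bits of data, then
the data at this index can be selected with $O(Bb)$ more gates.
\end{enumerate}
\end{fact}
\begin{proof}
(1) Split the input into halves $u,v$ and use one AND gate for each value of each half. Then
$f=\bigvee_\alpha\bigl([u=\alpha]\wedge\bigvee_{\beta:f(\alpha\beta)=1}[v=\beta]\bigr)$.

(2) One OR gate for each possible key gives the set of keys that occur, and hence their maximum.
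One AND gate for each index checks that its key is maximal and that no earlier key is.
The remaining outputs are disjunctions over the indices.
\end{proof}

\subsection{High-Dimensional Expanders}

A \emph{$D$-uniform complex} $(V,F)$ consists of a finite set $V$ of vertices and a family $F$ of
$D$-element subsets that cover $V$, called \emph{facets}. A \emph{face} is a subset of a facet, and
$F_v$ is the set of facets containing the vertex $v$.

Let $\tau$ be a face with $|\tau|\leq D-2$, possibly empty. Pick a uniformly random facet
$f\supseteq\tau$ and then a uniformly random ordered pair $(v,w)$ of distinct vertices of
$f\setminus\tau$. Let $\pi_\tau$ be the distribution of $v$, and let $A_\tau(v,w)$ be the
conditional probability of $w$ given $v$. The stochastic matrix $A_\tau$ is self-adjoint on
$L^2(\pi_\tau)$. The complex is a (one-sided) \emph{$\lambda$-expander} if the second largest
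eigenvalue of every $A_\tau$ is at most $\lambda$.

\begin{theorem}[Kaufman--Oppenheim~\cite{KO}; see also~\cite{HS}]\label{T KO}
For all $D\geq3$ and $\lambda>0$ there is a $\Delta$ with the following property. For every
$m\geq1$ there is a $D$-uniform $\lambda$-expander $(V,F)$ with $m\leq|F|\leq\Delta m$ and
$|F_v|\leq\Delta$ for all $v\in V$.
\end{theorem}

To see the bound on $|F|$, note that the facets in this construction correspond to the elements of
$\mathrm{SL}_D(\bbF_p[t]/(t^j))$, where $p$ is a fixed large prime and $j$ is any large integer.
Increasing $j$ by one multiplies their number by $p^{D^2-1}$.

Negative eigenvalues are bounded in any complex. For $a=D-|\tau|$ and $g\in L^2(\pi_\tau)$ we have
\[
0\leq\mathbb E\Bigl(\sum_{v\in f\setminus\tau}g(v)\Bigr)^2=a\|g\|^2+a(a-1)\langle g,A_\tau g\rangle,
\]
so all eigenvalues of $A_\tau$ are at least $-1/(a-1)$. Hence a $(2/D)$-expander satisfies
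\begin{align}
\|A_\tau g\|\leq\tfrac2D\,\|g\|\qquad\text{whenever $|\tau|\leq D/2-1$ and $g$ has mean zero.}
\label{E spectral}
\end{align}

\section{Sorting with Group Tests}\label{S sorting}

Throughout this section $k\geq1$ is fixed, and a set is \emph{small} if it is non-empty and has at most
$k$ elements.

\begin{definition}[Tests]
A \emph{test} on a finite set $\mathcal U$ is a subset $E\subseteq\mathcal U$. Its \emph{outcome}
on $Z\subseteq\mathcal U$ is $1$ if $Z\cap E\neq\emptyset$, and $0$ otherwise.
\end{definition}

Let $\Lambda$ be a finite linearly ordered set of \emph{labels}. The \emph{label sequence} of
$Z\subseteq[n]\times\Lambda$ is obtained by listing $Z$ in lexicographic order and keeping only the
second components.

\begin{theorem}[Sorting]\label{T sorting}
For every $n\geq2$ there are $O(\log n)$ tests on $[n]\times\Lambda$ and a shallow circuit of size
$O(\log n)$ that, given the outcomes on any small set $Z$, outputs the label sequence of $Z$.
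\end{theorem}

In \S\,\ref{S code} and \S\,\ref{S walks} we prove the following proposition, which already has
a linear number of tests but uses polynomially many gates. We reduce the number of gates in
\S\,\ref{S multiselection} and \S\,\ref{S tensor}.

\begin{proposition}[Decoding]\label{P decoding}
For every $b\geq1$ there are $O(b)$ tests on $\{0,1\}^b$ and a shallow circuit of size $O(b^6)$
that, given the outcomes on any small set $Z$, outputs strings $x^{(1)},\dots,x^{(k)}$ with
$Z=\{x^{(1)},\dots,x^{(k)}\}$.
\end{proposition}

Both steps assemble information about $Z$ in the same way. For functions $g,g'$ defined on $Z$ let
\[
Z[g]=\{g(x)\mid x\in Z\}\qquad\text{and}\qquad Z[g,g']=\{(g(x),g'(x))\mid x\in Z\}.
\]
We say that $g'$ \emph{determines} $g$ if $g'(x)=g'(y)$ implies $g(x)=g(y)$ for all $x,y\in Z$.

\begin{lemma}\label{L chain}
Assume that $g_j$ determines $g_{j-1}$ and $g'_j$ determines $g'_{j-1}$ for all $j\in[1,\ell]$, and that
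$g_\ell=g'_\ell$. Then
\[
Z[g_0,g'_0]=Z[g_0,g_1]\circ\dots\circ Z[g_{\ell-1},g_\ell]\circ
Z[g'_\ell,g'_{\ell-1}]\circ\dots\circ Z[g'_1,g'_0].
\]
\end{lemma}
\begin{proof}
The inclusion from left to right is clear. Conversely, let
$z_0,\dots,z_\ell=z'_\ell,\dots,z'_0$ witness that $(z_0,z'_0)$ is in the product, and pick $x\in Z$ with
$g_\ell(x)=z_\ell$. Downward induction gives $g_j(x)=z_j$ and $g'_j(x)=z'_j$ for all $j$.
\end{proof}

\subsection{A Code on a High-Dimensional Expander}\label{S code}

Let $\varepsilon=1/(10k^2)$. Choose an integer $J\geq5$ so large that $D=J^2$ satisfies
\begin{align}
\frac{16J}{\varepsilon^2D^2}+\Bigl(1-\frac\varepsilon2\Bigr)^J\leq\frac1{2D}.\label{E choice}
\end{align}
Theorem~\ref{T KO} provides a $D$-uniform $(2/D)$-expander $(V,F)$ with $2b\leq|F|\leq2\Delta b$ and
$|F_v|\leq\Delta$, where $D$ and $\Delta$ depend only on $k$. In particular $|V|\in O(b)$.
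We abbreviate $A=A_\emptyset$ and $\pi=\pi_\emptyset$, and note that $A(v,\cdot)=\pi_{\{v\}}$.

The next lemma is a weak form of known sampling properties of high-dimensional expanders
(see~\cite{DH}). What matters for us is that it applies to sets of density as low as $1/(2D)$.

\begin{lemma}\label{L hitting}
Let $v\in V$ and $U\subseteq F_v$ with $|U|>|F_v|/(2D)$. If $w$ is drawn from $A(v,\cdot)$, then
$U\cap F_w=\emptyset$ with probability at most $\varepsilon$.
\end{lemma}
\begin{proof}
Let $W=\{w\in V\mid U\cap F_w=\emptyset\}$ and assume that $\pi_{\{v\}}(W)>\varepsilon$.
Pick $f\in F_v$ uniformly, and list $f\setminus\{v\}$ in uniformly random order as $w_1,\dots,w_{D-1}$.
For $j\in[J]$ let $\tau_j=\{v,w_1,\dots,w_j\}$ and
\[
Y_j=\Pr[w_{j+1}\in W\mid w_1,\dots,w_j]=\pi_{\tau_j}(W).
\]
Given $w_1,\dots,w_j$, the pair $(w_{j+1},w_{j+2})$ is distributed as in the definition of $A_{\tau_j}$.
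Thus $Y_{j+1}=(A_{\tau_j}\mathbf 1_W)(w_{j+1})$, and $(Y_j)$ is a martingale.
Since $|\tau_j|\leq J\leq D/2-1$, each increment has conditional variance
$\|A_{\tau_j}(\mathbf 1_W-Y_j)\|^2\leq4/D^2$ by~\eqref{E spectral}.

As $Y_0>\varepsilon$, Kolmogorov's maximal inequality shows that some $Y_j$ is below $\varepsilon/2$ with
probability at most $16J/(\varepsilon^2D^2)$. The probability that $Y_j\geq\varepsilon/2$ and
$w_{j+1}\notin W$ hold for all $j\in[J]$ is at most $(1-\varepsilon/2)^J$.
By~\eqref{E choice}, $f$ is disjoint from $W$ with probability at most $1/(2D)$.
But every facet in $U$ is disjoint from $W$, which contradicts the size of $U$.
\end{proof}

Fix a field $\bbF$ of constant size with $|\bbF|\geq\Delta$. For each vertex $v$ impose
$\lfloor|F_v|/(2D)\rfloor$ homogeneous linear equations on the coordinates $F_v$ of $\bbF^F$,
given by a Vandermonde matrix with distinct nodes. Every non-zero solution in $\bbF^{F_v}$ then has
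more than $|F_v|/(2D)$ non-zero entries. Since $\sum_v|F_v|=D|F|$, there are at most $|F|/2$ equations
in total, and their common solution space has dimension at least $b$. We can therefore fix facets
$f_0,\dots,f_{b-1}$ and, for each $x\in\{0,1\}^b$, a solution $\hat x\in\bbF^F$ with
$\hat x(f_i)=x_i$ for all $i\in[b]$.

We identify a vertex $v$ with the function $x\mapsto\hat x|_{F_v}$, and call its values \emph{views}.
Our tests are the sets
\[
\{x\in\{0,1\}^b\mid \hat x|_{F_v}=z\}\qquad(v\in V,\ z\in\bbF^{F_v}).
\]
There are $O(b)$ of them, and their outcomes describe the sets $Z[v]$.

\begin{definition}[Safe Walks]
Let $Z\subseteq\{0,1\}^b$ be small. A step $(v,w)$ with $A(v,w)>0$ is \emph{safe} if distinct views in
$Z[v]$ have distinct restrictions to $F_v\cap F_w$. A walk is safe if all its steps are.
\end{definition}

\begin{lemma}\label{L safe}
Let $Z$ be small and $v\in V$.
\begin{enumerate}
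\item If $w$ is drawn from $A(v,\cdot)$, then $(v,w)$ is safe with probability at least $9/10$.
\item If $(v,w)$ is safe, then $w$ determines $v$, and $Z[v,w]$ consists of the pairs in
$Z[v]\times Z[w]$ that agree on $F_v\cap F_w$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Two distinct views in $Z[v]$ differ on more than $|F_v|/(2D)$ facets. By Lemma~\ref{L hitting} they
agree on $F_v\cap F_w$ with probability at most $\varepsilon$. There are fewer than $k^2$ such pairs.

(2) For $x\in Z$, the only view in $Z[v]$ that agrees with $\hat x|_{F_w}$ on $F_v\cap F_w$ is
$\hat x|_{F_v}$.
\end{proof}

\subsection{From Safe Walks to Decoding}\label{S walks}

Let $H=D|F|$ and $\ell=\lceil\log H\rceil$. Then $H\in O(b)$, and $\pi(v)=|F_v|/H\geq1/H$ for all $v$.

\begin{lemma}\label{L meeting}
Let $Z$ be small and $u,v\in V$. Run two independent random walks of length $\ell$ with transition matrix
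$A$, one from $u$ and one from $v$. With probability at least $1/(4H^2)$, both are safe and they end in
the same vertex.
\end{lemma}
\begin{proof}
Let $A'(w,\cdot)$ be the distribution $A(w,\cdot)$ conditioned on the step being safe.
By Lemma~\ref{L safe} we have $A'\leq\frac{10}9A$ entrywise. Let $\mu_j$ be the density, with respect to
$\pi$, of the position of the $A'$-walk from $u$ after $j$ steps. Then $\|\mu_0\|^2\leq H$, and the
reversibility of $A$ gives $0\leq\mu_{j+1}\leq\frac{10}9A\mu_j$. Using~\eqref{E spectral} and
$2/D\leq1/10$, we obtain
\[
\|\mu_{j+1}\|^2\leq\frac{100}{81}\Bigl(1+\|A(\mu_j-1)\|^2\Bigr)\leq\frac{100+\|\mu_j\|^2}{81}.
\]
Hence $\|\mu_\ell\|^2\leq\frac54+81^{-\ell}H\leq\frac32$, that is, $\|\mu_\ell-1\|^2\leq\frac12$.
The same holds for the density $\mu'_\ell$ of the $A'$-walk from $v$. By the Cauchy--Schwarz inequality,
the two $A'$-walks end in the same vertex with probability
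\[
\sum_{w\in V}\pi(w)^2\mu_\ell(w)\mu'_\ell(w)\geq\frac{\langle\mu_\ell,\mu'_\ell\rangle}H
=\frac{1+\langle\mu_\ell-1,\mu'_\ell-1\rangle}H\geq\frac1{2H}.
\]
Finally, the probability of a pair of safe walks under $A$ is at least its probability under $A'$
times $(9/10)^{2\ell}\geq2^{-\ell}\geq1/(2H)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P decoding}]
For each $(u,v)\in V^2$ sample $4H^2kb\in O(b^3)$ independent pairs of walks as in Lemma~\ref{L meeting}.
For a given small set, the probability that none of the pairs is safe with a common endpoint is at most
$e^{-kb}$. There are at most $2^{kb}$ small sets. So we can fix a list of $O(b^3)$ pairs of walks from
$u$ and $v$, each pair with a common endpoint, such that for \emph{every} small $Z$ some pair in the list
is safe. These lists are built into the circuit.

\medskip\noindent\emph{Computing $Z[u,v]$.}
For every step $(w,w')$ let $R_{w,w'}=Z[w,w']$ if the step is safe, and $R_{w,w'}=\emptyset$ otherwise.
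By Lemma~\ref{L safe} this relation is a function of $O(1)$ outcomes. For each listed pair of walks
$u=u_0,\dots,u_\ell$ and $v=v_0,\dots,v_\ell$ we compute
\[
R_{u_0,u_1}\circ\dots\circ R_{u_{\ell-1},u_\ell}\circ R_{v_{\ell-1},v_\ell}^{-1}\circ\dots\circ R_{v_0,v_1}^{-1}.
\]
By Lemma~\ref{L chain} this product is $Z[u,v]$ if both walks are safe, and otherwise it is empty.
Thus $Z[u,v]$ is the union of these products over the list.

Each product has $2\ell$ factors of $O(1)$ bits. We first multiply groups of $O(\sqrt\ell)$ consecutive
factors and then the $O(\sqrt\ell)$ results. By Fact~\ref{F basic} this takes a shallow circuit of size
$2^{O(\sqrt\ell)}\subseteq O(b)$. All relations $Z[u,v]$ together therefore cost
$O(b^2\cdot b^3\cdot b)=O(b^6)$ gates.

\medskip\noindent\emph{Reading off the strings.}
Let $u$ be the first vertex that maximizes $|Z[u]|$. We claim that distinct $x,y\in Z$ have distinct
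views at $u$. They have distinct views at some vertex $v$, and by Lemmata~\ref{L safe}
and~\ref{L meeting} some vertex $w$ determines both $u$ and $v$. If $x$ and $y$ had the same view at $u$, then
$|Z[w]|>|Z[u]|$, which is impossible.

Using Fact~\ref{F basic} we select the relations $Z[u,v]$, $v\in V$, with $O(b^2)$ gates.
List $Z[u]$ as $z_1,\dots,z_k$ in a fixed order, repeating the last view if necessary, and let
$x^{(j)}\in Z$ be the string with view $z_j$ at $u$. For $i\in[b]$ fix a vertex $v\in f_i$.
Bit $i$ of $x^{(j)}$ is $z'(f_i)$ for the unique $z'$ with $(z_j,z')\in Z[u,v]$, so it is a function of
$O(1)$ selected bits.
\end{proof}

\subsection{Multiselection in Constant Depth}\label{S multiselection}

Reading one addressed bit from a table of $B$ bits takes $O(B)$ gates. The next lemma reads a small
power of $B$ many bits within the same bound.

\begin{lemma}\label{L multiselection}
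For all $B\geq2$ and $q\geq1$ there is a shallow circuit of size $O(B+q^3\sqrt B\log B)$ that, given bits
$y_0,\dots,y_{B-1}$ and addresses $a_1,\dots,a_q\in[B]$ in binary, outputs $y_{a_1},\dots,y_{a_q}$.
\end{lemma}
\begin{proof}
We use a cover-free family: sets $U_0,\dots,U_{B-1}\subseteq[R]$ with $R\in O(q^2\log B)$, none of which is
contained in a union of at most $q$ others. To obtain one, put each element into each set independently with
probability $1/(q+1)$. A given set is covered by $q$ given others with probability at most
$\exp(-R/(e(q+1)))$, and there are at most $B^{q+1}$ such events.

By Fact~\ref{F basic}, the characteristic vectors of $U_{a_1},\dots,U_{a_q}$ and of their union $U$ cost
$O(qR\sqrt B)$ gates. An index $i$ is among the addresses if, and only if, $U_i\subseteq U$.
One AND gate for each $i\in[B]$ checks that $y_i=1$ and $U_i\subseteq U$. One OR gate for each element of
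$[R]$ then gives
\[
U'=\bigcup\{U_{a_j}\mid j\in[1,q],\ y_{a_j}=1\}.
\]
Now $y_{a_j}=1$ if, and only if, $U_{a_j}\subseteq U'$. Checking this for all $j$ costs $O(qR)$ gates.
\end{proof}

\subsection{From Decoding to Sorting}\label{S tensor}

Let $\kappa=13$, let $t\geq2$ be the least integer with
$t^\kappa\geq\lceil\log n\rceil+\lceil\log|\Lambda|\rceil$, and put $m=t^\kappa\in O(\log n)$.
We write an element of $[n]\times\Lambda$ as a string of $m$ bits: its position in binary with leading
zeros, followed by $\lceil\log|\Lambda|\rceil$ bits for the rank of its label. The order of two elements is
then decided by their first differing bit. We index the bits by $[t]^\kappa$ in lexicographic order,
so that each element becomes an array $x\in\{0,1\}^{[t]^\kappa}$.

Let $\delta=1/(\kappa k^2)$ and fix a field $\bbK$ with $|\bbK|=4^{1/\delta}$. For
$T=t\log|\bbK|+1\in O(m^{1/\kappa})$ there is a matrix $M\in\bbK^{t\times T}$ such that $zM$ has at most
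$\delta T$ zeros for every non-zero $z\in\bbK^t$. Indeed, a random matrix fails for a given $z$ with
probability at most $2^T|\bbK|^{-\delta T}=2^{-T}<|\bbK|^{-t}$. After row operations and a permutation of
the columns, the first $t$ columns of $M$ form the identity matrix. The tensor encoding of $x$ is
\[
\tilde x(\alpha)=\sum_{\beta\in[t]^\kappa}x(\beta)\prod_{j=1}^\kappa M(\beta_j,\alpha_j)
\qquad(\alpha\in[T]^\kappa).
\]
We identify a \emph{point} $\alpha\in[T]^\kappa$ with the function $x\mapsto\tilde x(\alpha)$. Written
digit by digit in binary, a point takes $\log m+O(1)$ bits. A \emph{line in direction $j$} is a set of
$T$ points that differ only in digit $j$. The restriction of $\tilde x$ to a line lies in the row space of
$M$, and $\tilde x(\alpha)=x(\alpha)$ for $\alpha\in[t]^\kappa$.

We use two kinds of tests, $O(T^\kappa)=O(m)$ in total.
\begin{itemize}
\item For each point $\alpha$ and $z\in\bbK$ we take the test $\{x\mid\tilde x(\alpha)=z\}$.
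The outcomes describe the sets $Z[\alpha]$.
\item For each of the $\kappa T^{\kappa-1}$ lines we take the tests of Proposition~\ref{P decoding} with
$b=T\log|\bbK|$, applied to the restriction of $\tilde x$ to that line, written in binary.
\end{itemize}

\begin{lemma}\label{L join}
There is a shallow circuit of size $O(m)$ that, given the outcomes on a small set $Z$ and $t$ pairs of
points $(\alpha,\beta)$, outputs $Z[\alpha,\beta]$ for each pair.
\end{lemma}
\begin{proof}
We treat all pairs in parallel, in $\kappa$ rounds, starting from $\alpha^{0}=\alpha$ and
$\beta^{0}=\beta$. In round $j$ we decode the two lines in direction $j$ through $\alpha^{j-1}$ and
$\beta^{j-1}$. This gives, for each of the two lines, the set of restrictions of the arrays $\tilde x$ with
$x\in Z$. Two distinct restrictions to a line agree in at most $\delta T$ places. Since
$2\binom k2\delta<1$, there is an $i\in[T]$ such that on each of the two lines distinct restrictions differ
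in place $i$. We take the least such $i$, and obtain $\alpha^{j}$ and $\beta^{j}$ from $\alpha^{j-1}$ and
$\beta^{j-1}$ by setting digit $j$ to $i$.

Then $\alpha^j$ determines $\alpha^{j-1}$, and $Z[\alpha^{j-1},\alpha^j]$ can be read off the decoded line.
The same holds for $\beta^j$ and $\beta^{j-1}$. The points $\alpha^j$ and $\beta^j$ share their first $j$
digits, so $\alpha^\kappa=\beta^\kappa$. By Lemma~\ref{L chain}, $Z[\alpha,\beta]$ is a product of $2\kappa$
known relations of constant size.

It remains to count the gates of one round. The $2t$ lines require $O(T^2)$ of the $O(m)$ outcomes.
The address of each is a function of a single point, so all addresses cost $O(T^2\sqrt m\log m)$ gates by
Fact~\ref{F basic}. Fetching the outcomes costs $O(m+T^6\sqrt m\log m)$ gates by
Lemma~\ref{L multiselection}. Decoding the lines costs $O(T^7)$ gates by Proposition~\ref{P decoding}.
Choosing the digits and reading off the relations costs $O(T^2)$ gates. Since $T\in O(m^{1/13})$, the total
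is $O(m)$.
\end{proof}

For $\nu\in[t]^j$ with $0\leq j\leq\kappa$, let $x_\nu$ be the block of bits of $x$ whose index has prefix
$\nu$. Among the points with prefix $\nu$, let $\rep(\nu)$ be the first that maximizes $|Z[\alpha]|$.
For $j=\kappa$ this is just $\nu$.

\begin{lemma}\label{L rep}
Let $Z$ be small.
\begin{enumerate}
\item For $x,y\in Z$ we have $x_\nu=y_\nu$ if, and only if, $\tilde x(\rep(\nu))=\tilde y(\rep(\nu))$.
\item A shallow circuit of size $O(m)$ computes from the outcomes the table of all $\rep(\nu)$ with
$\nu\in[t]^j$ and $j<\kappa$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The first $t$ columns of $M$ form the identity matrix. Hence the restriction of $\tilde x$ to the points with
prefix $\nu$ is the $(\kappa-j)$-fold tensor encoding of $x_\nu$, and in particular depends only on $x_\nu$.
Relative distances multiply under tensor products. So if $x_\nu\neq y_\nu$, then $\tilde x$ and $\tilde y$
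agree on a fraction of at most $1-(1-\delta)^\kappa\leq1/k^2$ of these points. One of the points therefore
distinguishes all distinct blocks $x_\nu$ with $x\in Z$, and so does every point that maximizes $|Z[\alpha]|$.

(2) For fixed $j$, different $\nu\in[t]^j$ have disjoint sets of points. By Fact~\ref{F basic} they cost
$O(T^\kappa+t^j\log m)=O(m)$ gates together.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T sorting}]
Compute the table of Lemma~\ref{L rep}, and let $o$ be its entry for the empty prefix. We call
$\tilde x(o)\in\bbK$ the \emph{name} of $x\in Z$. Distinct elements of $Z$ have distinct names.
Hence $Z[o,\alpha]$ is the graph of the function that maps the name of $x$ to $\tilde x(\alpha)$.
The label bits have $O(1)$ fixed indices, so $O(1)$ parallel uses of Lemma~\ref{L join} give the set of
names and the label of each name.

For each pair of distinct $z,z'\in\bbK$ we run a separate copy of the following search. Its result is
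ignored unless $z$ and $z'$ are the names of elements $x,y\in Z$. The search maintains a prefix $\nu$ of the
index of the first bit where $x$ and $y$ differ, and starts with the empty prefix. Each stage does the following.
\begin{enumerate}
\item Obtain $\rep(\nu i)$ for all $i\in[t]$. In the last stage these are the points $\nu i$. In the earlier
stages they are $O(t\log m)\subseteq O(T^2)$ bits of the table. We address and fetch them with $O(m)$ gates,
as in the proof of Lemma~\ref{L join}.
\item Compute $Z[o,\rep(\nu i)]$ for all $i\in[t]$ by Lemma~\ref{L join}.
\item Append to $\nu$ the least $i$ with $\tilde x(\rep(\nu i))\neq\tilde y(\rep(\nu i))$.
By Lemma~\ref{L rep} this is the least $i$ with $x_{\nu i}\neq y_{\nu i}$.
\end{enumerate}
After $\kappa$ stages, $\nu$ is the index of the first differing bit. The last stage has also produced
$x(\nu)$ and $y(\nu)$, so we know which of $x$ and $y$ is smaller.

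The label sequence is a function of the names, their labels and these comparisons, which are $O(1)$ bits
in all. Since $\kappa$ is an absolute constant, the whole circuit is shallow. Its size is
$O(m)=O(\log n)$.
\end{proof}

\section{The Regular Languages of Logarithmic Circuit Complexity}\label{S log}

We state the classification in \S\,\ref{S main} and prove its ingredients afterwards. The lower bounds are in
\S\,\ref{S lower}. For the upper bound, \S\,\ref{S signatures} reduces membership to a bounded amount of
information about a word, and \S\,\ref{S upper} computes this information with the sorting theorem.

For a regular language $L\subseteq\Sigma^+$ we let $s$ be the stability index of $\eta_L$ and
$N=|S(L)|+2$. For $r\in[s]$ we put $L_r=\{w\in L: |w|\equiv_s r\}$.

\subsection{$O(\log n)$ Characterization Theorem}\label{S main}

\begin{definition}[Exchange Property]\label{D exchange}
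A letter $a$ is \emph{left-frequent} at position $i$ of a word $w$ if $w_j=a$ for at least $N$ positions
$j<i$ with $j\equiv_s i$. \emph{Right-frequent} is defined in the same way with $j>i$.
The language $L$ has the \emph{exchange property at $r$} if
\[
w[i\leftarrow a]\in L\quad\Longleftrightarrow\quad w[i\leftarrow b]\in L
\]
whenever $|w|\equiv_s r$, the letter $a$ is left-frequent at $i$, and the letter $b$ is right-frequent at $i$.
\end{definition}

\begin{theorem}[$O(\log n)$ Characterization]\label{T log main}
There is a constant $d$ such that the following are equivalent for every finite alphabet $\Sigma$ and every
regular language $L\subseteq\Sigma^+$:
\begin{enumerate}
\item $L$ is computed by a circuit family of size $O(\log n)$ and depth at most $d$.
\item $\opc(L)\in O(\log n)$.
\item $\opc(L)\in o(n)$.
\item $L$ has the exchange property at every $r\in[s]$.
\end{enumerate}
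\end{theorem}
\begin{proof}
$(1)\Longrightarrow(2)\Longrightarrow(3)$\quad Immediate.

\noindent$(3)\Longrightarrow(4)$\quad By Proposition~\ref{P linear lower}.

\noindent$(4)\Longrightarrow(1)$\quad By Proposition~\ref{P upper}, applied to each residue.
\end{proof}

In~\cite{GMb}, Point (3) is characterized by the condition $\eta_L\in\mathbf X$, by congruences, by regular
expressions and by logic. All these descriptions thus characterize logarithmic size as well.

\begin{theorem}[Exact Trichotomy]\label{T trichotomy}
Let $L$ be a regular language and $r\in[s]$. Exactly one of the following holds:
\begin{enumerate}
\item $\eta_{L_r}\in\QESL$, and $\opc(L)\in\Theta(1)$ on $r+s\N$.
\item $\eta_{L_r}\notin\QESL$, $L$ has the exchange property at $r$, and $\opc(L)\in\Theta(\log n)$ on
$r+s\N$. The upper bound is attained in depth at most $d$.
\item $L$ does not have the exchange property at $r$, and $\opc(L)\in\Theta(n)$ on $r+s\N$.
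\end{enumerate}
\end{theorem}
\begin{proof}
The functions $\opc(L)$ and $\opc(L_r)$ agree on $r+s\N$. If $\eta_{L_r}\in\QESL$, then (1) holds by
Theorem~\ref{T const}. If the exchange property fails at $r$, then (3) holds by
Proposition~\ref{P linear lower} and $\opc(L)\in O(n)$. In the remaining case (2) holds by
Propositions~\ref{P log lower} and~\ref{P upper}. The three orders of growth exclude one another.
\end{proof}

\begin{example}
The language $c^*ac^*bc^*ac^*$ has the exchange property at every residue, since a word with $N\geq3$
occurrences of $a$ or of $b$ is rejected. The language $a^+b^+$ fails it at every residue: for large $i$ and $j$,
compare $a^i\,a\,ab^j$ with $a^i\,b\,ab^j$. Hence the words of even length in $a^+b^+$ form a language of
linear complexity on even lengths and constant complexity on odd lengths. So residue classes cannot be
avoided in Theorem~\ref{T trichotomy}.
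\end{example}

They can be avoided if $L$ has a \emph{neutral letter}, that is, a letter whose insertion into a non-empty
word never affects membership.

\begin{corollary}
If $L$ is regular and has a neutral letter, then $\opc(L)$ is in $\Theta(1)$, $\Theta(\log n)$ or $\Theta(n)$.
\end{corollary}
\begin{proof}
Fixing the last input letter to be neutral shows that $\opc(L)(n)\leq\opc(L)(n+1)$. So all residues fall under
the same case of Theorem~\ref{T trichotomy}.
\end{proof}

\subsection{From Algebra to Lower Bounds on a Residue Class}\label{S lower}

The two propositions below adapt the lower bounds of~\cite{GMb} and~\cite{GMa}, respectively, to all large
lengths in a residue class. A \emph{box} is a set $Q=Q_0\times\dots\times Q_{n-1}\subseteq\Sigma^n$.

\begin{lemma}\label{L boxes}
For every $n$-circuit of size $g$ there are $g$ boxes such that the circuit gives the same answer on any two
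words that lie in exactly the same boxes.
\end{lemma}
\begin{proof}
For an AND gate take the set of words that satisfy all input gates wired to it. For an OR gate take the set of
words that falsify all of them. By induction along the wires, membership in these boxes determines the value
of every non-input gate.
\end{proof}

\begin{proposition}\label{P linear lower}
If $L$ does not have the exchange property at $r$, then there is a $\gamma>0$ such that
$\opc(L)(n)\geq\gamma n$ for all large $n\equiv_s r$.
\end{proposition}
\begin{proof}
Let $xay$ and $xby$ violate the property at position $|x|$. Consider the non-empty prefixes of $x$ that end just
before an occurrence of $a$ at a position congruent to $|x|$ modulo $s$. There are more than $|S(L)|$ of them, so
two are $\sim_L$-equivalent. Arguing symmetrically for $y$, we obtain factorizations
\[
x=x_1\,au\,x_2,\qquad y=y_1\,vb\,y_2,\qquad\text{with}\quad x_1au\sim_L x_1,\quad vby_2\sim_L y_2,
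\]
where $|au|$, $|x_2|$, $|y_1|$ and $|vb|$ are positive multiples of $s$. Replace $au$ and $vb$ by powers of
themselves that have a common length $\ell$. By Fact~\ref{F padding}, replace $x_2$ and $y_1$ by equivalent words
of length $\ell$.

Let $n\equiv_s r$ be large, so that $n-1-|y_2|\equiv_s|x_1|$. Applying Fact~\ref{F padding} to $x_1au$ gives a word
$x_0\sim_L x_1$ with $s\leq|x_0|<s+\ell$ and $n=|x_0|+(h+2)\ell+1+|y_2|$ for some $h\in\N$.
For $j\in[0,h]$ and $c\in\{a,b\}$ let
\[
w_{j,c}=x_0\,(au)^j\,x_2\,c\,y_1\,(vb)^{h-j}\,y_2\in\Sigma^n.
\]
Since $w_{j,c}\sim_L xcy$, exactly one of $w_{j,a}$ and $w_{j,b}$ is in $L$. These two words differ only at
position $i_j=|x_0|+(j+1)\ell$. At this position, the word $w_{j',c}$ carries $b$ if $j'\leq j-2$, and it carries $a$
if $j'\geq j+2$.

Take the boxes of an $n$-circuit of size $g$ for $L$. For every $j$, some box $Q$ contains exactly one of
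$w_{j,a}$ and $w_{j,b}$. If $w_{j,a}\in Q$ and $w_{j,b}\notin Q$, then $b\notin Q_{i_j}$, so $Q$ contains no
$w_{j',c}$ with $j'\leq j-2$. For a fixed box, this case thus occurs for at most two values of $j$.
The opposite case is symmetric. Hence $4g\geq h+1$, and $h=n/\ell-O(1)$.
\end{proof}

\begin{proposition}\label{P log lower}
If $\eta_{L_r}\notin\QESL$, then there is a $\gamma>0$ such that $\opc(L)(n)\geq\gamma\log n$ for all large
$n\equiv_s r$.
\end{proposition}
\begin{proof}
Let $\eta=\eta_{L_r}$ and $U=\stab(\eta)$. Words that are $\sim_L$-equivalent and have the same length modulo $s$
have the same image under $\eta$. By Fact~\ref{F padding}, $\eta(\Sigma^{js})$ is independent of $j\geq1$, and
hence equals $U$. We claim that there are elements of $U$ with
\begin{align}
\{x_1,x_2,x_3\}=\{y_1,y_2,y_3\}\qquad\text{and}\qquad
p_0x_1p_1x_2p_2x_3p_3\neq p_0y_1p_1y_2p_2y_3p_3.\label{E triple}
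\end{align}
Assume otherwise, and let $e,f\in U$ be idempotents. Taking $p_0=p_1=p_2=e$, $p_3=z'$ and the triples $(e,e,z)$
and $(z,e,e)$ gives $ezz'=ezez'$ for all $z,z'\in U$. Repeated use of this equation yields
\[
epxyqf=(epe)\,x\,e\,y\,e\,e\,(eqf)\qquad\text{and}\qquad epxqf=(epe)\,x\,e\,e\,e\,e\,(eqf).
\]
Comparing the triples $(x,y,e)$ and $(y,x,e)$, and then $(x,x,e)$ and $(x,e,e)$, we obtain both identities
in~\eqref{E EJ1}. This contradiction proves the claim.

Fix $u,v\in\Sigma^*$ such that the context $(u,v)$ distinguishes the two products in~\eqref{E triple} with respect to
$L_r$. Both products are images of words of length $s$, so $|uv|\equiv_s r$. Let $n=|uv|+hs$, and divide the positions
between the prefix $u$ and the suffix $v$ into blocks $0,\dots,h-1$ of length $s$. Take the boxes of an $n$-circuit
of size $g$ for $L$. Two blocks have the same \emph{type} if every box has the same sequence of $s$ factors on both.
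There are at most $2^{s|\Sigma|g}$ types.

Suppose that $(h-2)/2>2\cdot2^{s|\Sigma|g}$. Then three blocks with odd numbers in $[1,h-2]$ have the same type.
The other blocks form four non-empty stretches, which we fill with words whose images are $p_0,\dots,p_3$.
Fix a representative in $\Sigma^s$ for every element of $U$. Fill the three blocks once with the representatives of
$x_1,x_2,x_3$ and once with those of $y_1,y_2,y_3$. The two resulting words of length $n$ lie in the same boxes,
but only one is in $L$. This contradicts Lemma~\ref{L boxes}, so $s|\Sigma|g\geq\log((h-2)/4)$.
\end{proof}

\subsection{From Exchange to Signatures}\label{S signatures}

Fix $\omega\geq1$ such that the $\omega$-th power of every element of $S(L)$ is idempotent, and put
\[
K=Ns|\Sigma|,\qquad P=\omega s,\qquad G=2K+P+1.
\]
A position of a word $w\in\Sigma^n$ is \emph{inner} if it lies in $[K,n-K-1]$. For $\rho\in[s]$, let $\Gamma_\rho$ be
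the set of letters that occur in $w$ at $2N$ or more inner positions congruent to $\rho$ modulo $s$. A position $i$
is \emph{free} if it is inner and $w_i\in\Gamma_{i\bmod s}$. All other positions are \emph{marked}.
There are at most $2K+2Ns|\Sigma|=4K$ marked positions.

\begin{definition}[Signature]
Let $i_1<\dots<i_h$ be the marked positions of $w$. The \emph{signature} of $w$ consists of the three sequences
\[
(\Gamma_\rho)_{\rho\in[s]},\qquad (w_{i_j},\,i_j\bmod P)_{j\in[1,h]},\qquad
\bigl(\min(G,i_{j+1}-i_j)\bigr)_{j\in[1,h-1]}.
\]
\end{definition}

\begin{lemma}\label{L signature}
Let $L$ have the exchange property at $r$. For all large $n\equiv_s r$, the signature of a word $w\in\Sigma^n$
determines whether $w\in L$.
\end{lemma}
\begin{proof}
A \emph{filling} of $w$ is a word of length $n$ that agrees with $w$ on the marked positions of $w$ and meets the
following condition for each $\rho\in[s]$: the free positions of $w$ congruent to $\rho$ carry only letters of
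$\Gamma_\rho$, and each of these letters at least $2N$ times. Thus $w$ is a filling of itself.

\medskip\noindent\emph{Claim. Either all fillings of $w$ are in $L$ or none is.}

First consider two fillings that differ only at position $i$, where they carry $a$ and $b$. Each of $a$ and $b$ occurs
at $2N$ or more other positions congruent to $i$, so each is left-frequent or right-frequent at $i$. Since $i$ is inner,
some letter is left-frequent at $i$ and some letter is right-frequent at $i$. By the exchange property, all letters that
are frequent on either side give the same answer when written at position $i$. In particular $a$ and $b$ do.

A \emph{witness set} of a filling consists of $2N$ free positions congruent to $\rho$ that carry $a$, for each $\rho$ and
each $a\in\Gamma_\rho$. It has at most $2K$ elements. If two fillings have disjoint witness sets $W$ and $W'$, we
transform the first into the second one position at a time, beginning with the positions in $W'$. Every intermediate
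word is a filling, witnessed first by $W$ and later by $W'$. For large $n$, given any two fillings with witness sets,
there is a third filling with a witness set disjoint from both. The claim follows.

\medskip
The positions strictly between $i_j$ and $i_{j+1}$ form a \emph{gap}, which is \emph{long} if $i_{j+1}-i_j\geq G$.
For large $n$ there is a long gap and every $\Gamma_\rho$ is non-empty. Let $a_\rho$ be the least letter of
$\Gamma_\rho$ in some fixed order. We define a canonical filling. The first $2K$ positions of a long gap include
$2N|\Sigma|$ positions in each class $\rho$. We fill them with letters of $\Gamma_\rho$, using each at least $2N$ times,
by a rule that depends only on the sets $\Gamma_\rho$ and on $i_j\bmod s$. Every other free position $i$ receives
$a_{i\bmod s}$.

If two words have the same signature, then their canonical fillings agree on the marked letters and gap by gap,
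except that the periodic tails of corresponding long gaps may differ in length. Two such tails start at the same
residue modulo $s$, and their lengths are at least $P$ and congruent modulo $P$. They therefore have the form
$z^{\omega p}z'$ and $z^{\omega q}z'$ with $|z|=s$ and $p,q\geq1$. Hence the two canonical fillings are
$\sim_L$-equivalent, and the lemma follows from the claim.
\end{proof}

\subsection{From Signatures to Circuits}\label{S upper}

\begin{proposition}\label{P upper}
If $L$ has the exchange property at $r$, then $L_r$ is computed by a shallow circuit family of size $O(\log n)$.
\end{proposition}
\begin{proof}
Finitely many lengths can be handled in disjunctive normal form. The number of signatures is bounded, so by
Lemma~\ref{L signature} and Fact~\ref{F basic} it suffices to compute the signature of $w\in\Sigma^n$ for large $n$.

\medskip\noindent\emph{The sets $\Gamma_\rho$.}
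We use the usual hashing circuit for thresholds (cf.~\cite{Friedman}). A random map $[n]\to[2N]$ is bijective on a
given set of $2N$ positions with positive constant probability. Hence there are $O(\log n)$ maps such that every set
of $2N$ positions is mapped bijectively by one of them. With $\varphi$ ranging over these maps,
\[
[a\in\Gamma_\rho]=\bigvee_\varphi\ \bigwedge_{j\in[2N]}\
\bigvee_{\substack{i\text{ inner},\ i\equiv_s\rho\\ \varphi(i)=j}}(i,\{a\}).
\]

\medskip\noindent\emph{The marked positions.}
Let $\Lambda=[0,G]\times\Sigma\times[P]$, ordered lexicographically, and consider
\[
Z=\bigl\{\bigl(i+p,\,(p,w_i,i\bmod P)\bigr)\ \big|\ i\text{ marked},\ p\in[0,G]\bigr\}
\subseteq[n+G]\times\Lambda.
\]
This set is non-empty and has at most $k=4K(G+1)$ elements. In its label sequence, the $j$-th label with first
component $p$ comes from $i_j$, and it shows $w_{i_j}$ and $i_j\bmod P$. For $p\geq1$, this label precedes the
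$(j+1)$-th label with first component $0$ if, and only if, $i_j+p<i_{j+1}$. So the label sequence of $Z$ determines the
last two parts of the signature.

By Theorem~\ref{T sorting}, it remains to compute the outcome of a test $E$ on $Z$ with $O(1)$ further gates.
For $a\in\Sigma$, let $I_a$ be the set of all $i\in[n]$ such that $(i+p,(p,a,i\bmod P))\in E$ for some $p\in[0,G]$.
The outcome is $1$ if, and only if, some marked position $i$ lies in $I_{w_i}$. This is expressed by
\[
\bigvee_{a\in\Sigma}\ \bigvee_{\substack{i\in I_a\\ i\text{ not inner}}}(i,\{a\})\ \vee\
\bigvee_{a\in\Sigma}\ \bigvee_{\rho\in[s]}\Bigl([a\notin\Gamma_\rho]\wedge
\bigvee_{\substack{i\in I_a,\ i\equiv_s\rho\\ i\text{ inner}}}(i,\{a\})\Bigr).
\]
Every part of the construction is shallow, and the total size is $O(\log n)$.
\end{proof}

\section{Conclusion}\label{S conclusion}

The circuit complexity of every regular language is now known up to a constant factor, at all large input lengths.
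Only the orders $1$, $\log n$ and $n$ occur. In the logarithmic case, one fixed depth suffices for all regular languages.

We have not tried to minimize this depth, and its least possible value remains open. Our circuits rely on several
probabilistic choices, and we make no claim about uniformity. Finally, Theorem~\ref{T sorting} finds the order of the
hidden positions but not their binary representations. We do not know whether these can also be computed with
$O(\log n)$ gates.

\end{document}
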